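\documentclass[12pt,reqno]{amsart}
\usepackage{amsthm,amsfonts,amssymb,amscd}

\newtheorem{theorem}[subsection]{Theorem}
\newtheorem{proposition}[subsection]{Proposition}
\newtheorem{lemma}[subsection]{Lemma}
\newtheorem{corollary}[subsection]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[subsection]{Remark}

\newcommand{\CC}{{\mathbb C}}
\newcommand{\ZZ}{{\mathbb Z}}
\newcommand{\PP}{{\mathbb P}}
\newcommand{\OOO}{{\mathcal O}}
\newcommand{\III}{{\mathcal I}}
\newcommand{\EEE}{{\mathcal E}}
\newcommand{\HHH}{{\mathcal H}}
\newcommand{\NNN}{{\mathcal N}}
\newcommand{\End}{{\mathcal E}nd\,}
\newcommand{\Ext}{\operatorname{Ext}}
\newcommand{\Pic}{\operatorname{Pic}}
\newcommand{\Hilb}{\operatorname{Hilb}^{5n}_X}
\newcommand{\lra}{\longrightarrow}

\title[The Abel--Jacobi map of elliptic quintics]
{The Abel--Jacobi map of elliptic quintics on a cubic threefold:
a short proof of the Markushevich--Tikhomirov theorem}
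\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Markushevich and Tikhomirov showed that the Abel--Jacobi map of normal
elliptic quintics on a general cubic threefold is the composition of a
$\PP^5$-fibration over a moduli space of rank 2 vector bundles with an
\'etale map to the intermediate Jacobian. A short proof is given, valid
for every nonsingular cubic. Its geometric input is that an elliptic
quartic in $\PP^3$ is an intersection of two quadrics. The same fact,
together with one pencil of cubics, yields the irreducibility of the
family of quintics on a general cubic, with no use of curves of lower
degree on the threefold.
\end{abstract}

\maketitle

\section*{Introduction}

Since the work of Clemens and Griffiths \cite{CG}, the intermediate
Jacobian $J_1(X)$ of a cubic threefold $X$ has been studied through
families of curves on $X$. Markushevich and Tikhomirov \cite{MT} brought
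vector bundles into this subject. Serre's construction turns the normal
elliptic quintics on $X$ into stable bundles $\EEE$ of rank 2 with
$c_1=0$, $c_2=2$. Let $M$ be the family of these bundles, and $\HHH$
the family of all zero schemes, singular or not, of nonzero sections of
the $\EEE(1)$. For general $X$, \cite[Theorem 5.6]{MT} asserts that the
Abel--Jacobi map $\Phi:\HHH\to J_1(X)$ is smooth, has disjoint unions of
copies of $\PP^5$ as fibers, and descends to an \'etale map
$\Psi:M\to J_1(X)$. Iliev and Markushevich \cite{IM} then found that
$\Psi$ has degree one, and Druel \cite{D} identified the compactified
moduli space with a blowup of $J_1(X)$. For generalizations by means of
stability conditions, see \cite{FP}, \cite{LLPZ}.

The simplest earlier proof of the theorem known to us is Beauville's
\cite[Proposition 2.3]{B}. It gets the smoothness of $\HHH$ from a
Pfaffian resolution of $\EEE$, and the fibration $\HHH\to M$ from Serre's
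construction in families. The surjectivity of $d\Phi$ is reduced there to
a theorem of Wahl on Gaussian maps, which takes the place of a result of
Hulek \cite[V.2.1]{Hu} quoted in \cite{MT}. A separate matter is the
irreducibility of $\HHH$, which enters its definition in \cite{MT}. It is
obtained in \cite[Sections 3, 4]{MT} from the theta divisor, twisted
cubics, a smoothing argument and liaison with rational quartics. The
proofs in \cite{HRS} and \cite{B}, which cover all nonsingular cubics, use
a chain of residuations and the theory of Prym varieties respectively.

In this note we prove the theorem for every nonsingular $X$, and the
irreducibility for general $X$, without any of the tools just listed. We
do not reprove the later results of \cite{IM} and \cite{D}. The proof
rests on three observations.

First, a quadric which contains a quintic $C$ and is singular at a point
of $C$ gives a section of $\NNN^*_{C/\PP^4}(2)$ with a zero. Such sections
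generate this bundle, and every homomorphism to $\OOO_C$ kills them. So
$H^0(\NNN_{C/\PP^4}(-2))=0$, and all the infinitesimal statements follow.
Secondly, this vanishing makes $C$ unobstructed on {\em every} member of
a general pencil of cubics through $C$. By Bertini's connectedness
theorem, one such pencil forces irreducibility. Thirdly, the map sending
a section to its zero scheme is a locally injective map of
10-dimensional manifolds, hence \'etale. So Serre's construction is
needed for one curve at a time only.

The plan of combining Serre's construction with the differential of
$\Phi$ is that of \cite{MT}, and diagram (\ref{diagram}) is a form of
Welters' diagram \cite[Section 2]{We}. The regularity argument in Lemma
\ref{bundles} comes from \cite{D}, \cite{B}. Lemma \ref{transfer} uses the
exact sequences of \cite[Lemma 2.7]{MT}, but passes from the curve to the
bundle, as Beauville does. The vanishing in Lemma \ref{cones} is known
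\cite{Hu}, and our proof combines two familiar devices: projection from a
point of the curve (see \cite{ALY}, \cite[Section 4]{CLV}) and the use of
quadrics as sections of the twisted conormal bundle (see \cite{Mu2},
\cite[Section 4]{R}). We have not met the pencil argument in the
literature on these curves.

The text is organized as follows. Section 1 states the general facts we
rely on. Section 2 characterizes the bundles of $M$ by their cohomology.
Section 3 treats the singular quadrics and the pencil of cubics. Section
4 constructs the fibration $\HHH\to M$ and ends with the main result,
Theorem \ref{main}.

\section{Notation and standard facts}

\subsection{}\label{notation}
We work over $\CC$. Unless otherwise stated, $X\subset\PP^4$ is any
nonsingular cubic threefold. Then $\omega_X\simeq\OOO_X(-2)$, the group
$\Pic X$ is generated by $\OOO_X(1)$, the degree identifies $H^4(X,\ZZ)$
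with $\ZZ$, and $H^i(\OOO_X(k))=0$ for $i=1,2$ and all $k$. In particular
$H^\bullet(\OOO_X(-1))=0$, where $H^\bullet$ denotes total cohomology. As
$h^{3,0}=0$ and $h^{2,1}=5$, the intermediate Jacobian $J_1(X)$ is an
abelian variety of dimension 5 with cotangent space $H^1(\Omega^2_X)$.

A {\em normal elliptic quintic} is a smooth connected curve $C$ of genus
1 and degree 5 which spans $\PP^4$. By Riemann--Roch, it is embedded by a
complete linear system. Those lying on $X$ form an open subset $\HHH^*$
of the Hilbert scheme $\Hilb$.

\subsection{Hilbert schemes and moduli}\label{deform}
Let $Z$ be a locally complete intersection in a fiber $V$ of a flat
projective family. If $H^1(\NNN_{Z/V})=0$, then the relative Hilbert
scheme is smooth over the base at $[Z]$, of relative dimension
$h^0(\NNN_{Z/V})$ \cite[\S5]{G}.

Let $M_X(2;0,2)$ be the moduli space of semistable sheaves of rank 2 on
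$X$ with $c_1=0$, $c_2=2$, $c_3=0$. At a stable bundle $\EEE$ with
$H^2(\End\EEE)=0$, it is smooth of dimension $h^1(\End\EEE)$
\cite[Corollary 4.5.2]{HL}. Over the stable locus, a universal sheaf
exists locally in the \'etale topology \cite[Theorem 1.21]{S}.

\subsection{Serre's construction}\label{serre}
Let $C\subset X$ be a smooth curve and $L$ a line bundle on $X$ with
$L|_C\simeq\det\NNN_{C/X}$ and $H^2(L^{-1})=0$. Then $C$ is the zero
scheme of a section of a rank 2 bundle with determinant $L$; see
\cite{A}.

\subsection{Two facts about maps}\label{maps}
a) An injective holomorphic map between complex manifolds of the same
dimension is an isomorphism onto an open set \cite[p.~19]{GH}.

b) Let $g:A\to B$ be a smooth surjective morphism of smooth varieties,
and $u$ a map from the closed points of $B$ to a variety. If $u\circ g$
is a morphism, then so is $u$. This is faithfully flat descent: the two
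pullbacks of $u\circ g$ to $A\times_BA$ agree on closed points, hence
agree, because $A\times_BA$ is reduced.

\subsection{The Abel--Jacobi map}\label{AJ}
Let $B$ be a smooth open subset of $\Hilb$, and fix $[C_0]\in B$. The
Abel--Jacobi map $\Phi:B\to J_1(X)$, $[C]\mapsto[C-C_0]$, is holomorphic,
as it is for any flat family of curves with smooth base \cite{Gri},
\cite[12.1.2]{V}. The family extends over a smooth projective
compactification of $B$ mapping to $\Hilb$, so $\Phi$ is a morphism by
GAGA.

At a smooth curve $C$, the differential of $\Phi$ sends a normal vector
field $\nu$ to the functional $\omega\mapsto\int_C\iota_\nu\omega$
(loc.\ cit.). Use the identification $\Omega_X^2=T_X\otimes\omega_X$, and
the identification $H^0(\NNN_{C/X})^*=H^1(\NNN_{C/X}\otimes\omega_X)$
given by Serre duality and adjunction. The formula then says that the
transpose of $d\Phi$ is, up to a nonzero factor, the map
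\begin{equation}\label{codiff}
\rho: H^1(T_X(-2))\lra H^1(\NNN_{C/X}(-2))
\end{equation}
induced by the projection $T_X\to\NNN_{C/X}$.

\section{Vector bundles and their zero schemes}

Call a rank 2 vector bundle $\EEE$ on $X$ with $c_1=0$, $c_2=2$
{\em admissible} if
$$
H^\bullet(\EEE)=H^\bullet(\EEE(-1))=0 .
$$
In current terminology, $\EEE(1)$ is then an Ulrich bundle. Note that
$\EEE^*\simeq\EEE$.

\begin{lemma}\label{bundles}
Let $\EEE$ be admissible. Then:

a) $\EEE$ is stable, $\EEE(1)$ is globally generated, $h^0(\EEE(1))=6$,
and $h^i(\EEE(1))=0$ for $i>0$.

b) The zero scheme $Z$ of a nonzero section $s$ of $\EEE(1)$ is a locally
complete intersection curve with Hilbert polynomial $5n$. For general
$s$, it is a normal elliptic quintic.

c) $Z$ determines the admissible bundle $\EEE$ up to isomorphism, and the
section $s$ up to a scalar.
\end{lemma}

\begin{proof}
a) Since $H^0(\EEE)=0$, there is no nonzero map $\OOO_X(k)\to\EEE$ with
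$k\ge0$, so $\EEE$ is stable. Serre duality gives
$H^\bullet(\EEE(-2))=0$. Thus $H^i(\EEE(1-i))=0$ for all $i>0$, that is,
$\EEE(1)$ is $0$-regular. It is therefore globally generated and has no
higher cohomology \cite[Theorem 1.8.5]{L}. The cubic polynomial
$\chi(\EEE(n))$ has leading coefficient $2\cdot3/3!=1$ and roots
$0,-1,-2$, so $\chi(\EEE(1))=6$.

b) The section $s$ does not vanish on a divisor, because $H^0(\EEE)=0$.
So $Z$ is a locally complete intersection curve of degree
$c_2(\EEE(1))=5$, and we have the Koszul sequence
\begin{equation}\label{koszul}
0\lra\OOO_X\stackrel{s}{\lra}\EEE(1)\lra\III_Z(2)\lra0 .
\end{equation}
Its twists by $\OOO_X(-1)$ and $\OOO_X(-2)$ give
\begin{equation}\label{ideal}
H^\bullet(\III_Z(1))=0,\qquad h^1(\III_Z)=0,\qquad h^2(\III_Z)=1 .
\end{equation}
Hence $\chi(\OOO_Z(1))=5$, so the Hilbert polynomial is $5n$; moreover
$Z$ spans $\PP^4$ and is connected. By adjunction $\omega_Z\simeq\OOO_Z$.
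For general $s$, the curve $Z$ is smooth by global generation.

c) The extension (\ref{koszul}) does not split, since $\EEE$ is locally
free. Its class lies in $\Ext^1(\III_Z(2),\OOO_X)=H^2(\III_Z)^*\simeq\CC$.
So $Z$ determines the pair $(\EEE,\CC s)$ up to isomorphism. Finally, the
automorphisms of a stable bundle are scalars.
\end{proof}

\begin{lemma}\label{converse}
Every normal elliptic quintic $C\subset X$ is the zero scheme of a
section of $\EEE(1)$ for an admissible bundle $\EEE$.
\end{lemma}

\begin{proof}
By adjunction $\det\NNN_{C/X}\simeq\OOO_C(2)$. So \ref{serre} provides a
bundle $\EEE$ with $c_1=0$, $c_2=2$ and a sequence (\ref{koszul}) with
$Z=C$. The restriction $H^\bullet(\OOO_X(1))\to H^\bullet(\OOO_C(1))$ is
bijective, so $H^\bullet(\III_C(1))=0$, and hence $H^\bullet(\EEE)=0$.
For $i=0,1$ we have $H^i(\III_C)=0$, and hence $H^i(\EEE(-1))=0$. The
groups $H^3(\EEE(-1))$ and $H^2(\EEE(-1))$ are Serre dual to these.
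\end{proof}

\section{Quadrics and cubics through an elliptic quintic}

Let $C\subset\PP^4$ be a normal elliptic quintic. A form $q$ of degree
$k$ vanishing on $C$ defines a section $dq$ of $\NNN^*_{C/\PP^4}(k)$,
whose zeros are the points of $C$ where the hypersurface $q=0$ is
singular. By a {\em cone} we will mean a quadric which contains $C$ and
is singular at some point of $C$.

\begin{lemma}\label{cones}
a) The differentials of the cones generate $\NNN^*_{C/\PP^4}(2)$.

b) $H^0(\NNN_{C/\PP^4}(-2))=0$.
\end{lemma}

\begin{proof}
a) Fix $x\in C$, and let $\ell\subset\PP^4$ be the tangent line to $C$ at
$x$. We have to show that the linear forms $d_xq$, for $q$ a cone, cut
out $\ell$.

Take $p\in C\setminus\{x\}$. The line bundle $\OOO_C(1)(-p)$ has degree 4
and is very ample, so the projection from $p$ embeds $C$ as a quartic
$C_p$ spanning $\PP^3$. This quartic lies on at least $10-8=2$
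independent quadrics. Two such quadrics are irreducible, so they meet in
a complete intersection curve of degree 4, which must be $C_p$ as a
scheme. Thus they are transverse along $C_p$. Their pullbacks to $\PP^4$
are cones singular at $p$, whose tangent hyperplanes at $x$ meet in the
plane $\langle\ell,p\rangle$. Since $C$ is not a plane curve, two
suitable points $p$ give different planes, and these meet in $\ell$.

b) Let $u\in H^0(\NNN_{C/\PP^4}(-2))$, and let $q$ be a cone singular at
$p\in C$. The pairing $\langle u,dq\rangle$ is a regular function on $C$
which vanishes at $p$, so it is zero. By a), $u=0$.
\end{proof}

\begin{corollary}\label{unobstructed}
Let $V\supset C$ be any cubic hypersurface which is nonsingular along
$C$. Then $h^1(\NNN_{C/V})=0$ and $h^0(\NNN_{C/V})=10$.
\end{corollary}

\begin{proof}
The bundle $\NNN=\NNN_{C/V}$ has rank 2 and determinant $\OOO_C(2)$, so
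$\NNN^*\simeq\NNN(-2)\subset\NNN_{C/\PP^4}(-2)$. Therefore
$h^1(\NNN)=h^0(\NNN^*)=0$, and $h^0(\NNN)=\deg\NNN=10$.
\end{proof}

The rest of this section is needed only for part (iv) of Theorem
\ref{main}. It is well known that a smooth morphism of irreducible
varieties which has a section has irreducible general fiber. When the
base is a projective space, a section over a single line suffices.

\begin{lemma}\label{line}
Let $I$ be an irreducible variety and $f:I\to\PP^n$ a smooth morphism
which has a section $\sigma$ over some line $\Lambda\subset\PP^n$. Then
the general fiber of $f$ is nonempty and irreducible.
\end{lemma}

\begin{proof}
Being smooth, $f$ is dominant. Let $g:Y\to\PP^n$ be the normalization of
$\PP^n$ in the algebraic closure of $\CC(\PP^n)$ in $\CC(I)$. Then $g$ is
finite, and $f=g\circ h$ for a morphism $h:I\to Y$, because $I$ is
normal. The general fiber of $h$ is irreducible, since $\CC(Y)$ is
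algebraically closed in $\CC(I)$. We must show that $\deg g=1$.

A local holomorphic section of $f$ passes through any given $a\in I$.
Composing it with $h$, we get a local section of $g$ through $h(a)$. Its
image fills a neighborhood of $h(a)$, because $Y$ has dimension $n$ and
is normal, hence locally irreducible. So $g$ is a local isomorphism at
every point of $h(I)$. Consequently the compact set $h\sigma(\Lambda)$ is
open in $g^{-1}(\Lambda)$.

Now recall Bertini's connectedness theorem \cite[Theorem 3.3.3]{L}: for a
morphism $g$ from an irreducible projective variety $Y$ to $\PP^n$, the
preimage of {\em every} linear subspace of codimension less than
$\dim g(Y)$ is connected. It gives $g^{-1}(\Lambda)=h\sigma(\Lambda)$. So
a point of $\Lambda$ has only one preimage under the finite map $g$, and
$g$ is a local isomorphism there. Hence $\deg g=1$.
\end{proof}

\begin{proposition}\label{irreducible}
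For a general cubic threefold $X$, the family $\HHH^*$ is nonempty and
irreducible.
\end{proposition}

\begin{proof}
Let $I$ be the set of pairs $(C,V)$, where $C$ is a normal elliptic
quintic and $V\supset C$ is a cubic hypersurface nonsingular along $C$.
It is open in the relative Hilbert scheme of the universal cubic over
$|\OOO_{\PP^4}(3)|=\PP^{34}$. The projection $f:I\to\PP^{34}$ is smooth
by Corollary \ref{unobstructed} and \ref{deform}.

The normal elliptic quintics in $\PP^4$ form an irreducible family, since
each is given by a Weierstrass curve with origin $o$ and a basis of
$H^0(\OOO(5o))$. By Castelnuovo's theorem, a smooth curve of genus $g$
embedded by a complete linear system of degree at least $2g+1$ is
projectively normal \cite{Mu1}. So the cubics through any $C$ form a
projective space of dimension $34-15=19$. Thus $I$ is open in a
$\PP^{19}$-bundle over an irreducible base.

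Fix $C$. By Lemma \ref{cones}, a), the differentials of the cubics
through $C$ generate the rank 3 bundle $\NNN^*_{C/\PP^4}(3)$. So those
singular at a given point of $C$ have codimension 3 in $\PP^{19}$, and
those singular somewhere on $C$ form a closed set of codimension at least
2. A general line $\Lambda\subset\PP^{19}$ misses this set. Then
$V\mapsto(C,V)$ is a section of $f$ over $\Lambda$. In particular $I$ is
nonempty, hence irreducible, and Lemma \ref{line} applies.
\end{proof}

\section{The Abel--Jacobi map and its factorization}

Let $M\subset M_X(2;0,2)$ be the locus of admissible bundles; it is open
by semicontinuity. By Lemmas \ref{bundles} and \ref{converse}, it
consists exactly of the bundles given by Serre's construction on the
curves of $\HHH^*$. Let $\HHH\subset\Hilb$ be the set of zero schemes of
nonzero sections of $\EEE(1)$, for $[\EEE]\in M$. By the same lemmas, we
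have a well-defined surjective map of sets
$$
\phi:\HHH\lra M,\qquad [Z]\mapsto[\EEE],
$$
and $\HHH^*$ is contained in $\HHH$ and meets every fiber of $\phi$.

\begin{lemma}\label{transfer}
$M$ is smooth of dimension $5$, and $\Hilb$ is smooth of dimension $10$
at every point of $\HHH$.
\end{lemma}

\begin{proof}
Let $\phi([Z])=[\EEE]$. Tensoring (\ref{koszul}) by $\EEE(-1)$, which has
no cohomology, we get $H^i(\End\EEE)\simeq H^i(\III_Z\otimes\EEE(1))$ for
all $i$. Since $\EEE(1)|_Z\simeq\NNN_{Z/X}$, there is an exact sequence
$$
0\lra\III_Z\otimes\EEE(1)\lra\EEE(1)\lra\NNN_{Z/X}\lra0 .
$$
Together with Lemma \ref{bundles}, a) and $h^0(\End\EEE)=1$, it yields
$$
h^0(\NNN_{Z/X})=5+h^1(\End\EEE),\qquad h^1(\NNN_{Z/X})=h^2(\End\EEE).
$$
The right-hand sides do not depend on the section which defines $Z$. For
a general section, the left-hand sides are 10 and 0 by Corollary
\ref{unobstructed}. So they are 10 and 0 for every section, and
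$h^1(\End\EEE)=5$, $h^2(\End\EEE)=0$. Now apply \ref{deform}.
\end{proof}

\begin{proposition}\label{fibration}
$\HHH$ is a smooth open subset of $\Hilb$ in which $\HHH^*$ is dense. The
map $\phi$ is a smooth morphism, with all fibers isomorphic to $\PP^5$.
\end{proposition}

\begin{proof}
Choose an \'etale surjection $\lambda:T\to M$ with a universal family
$(\EEE_t)_{t\in T}$. By Lemma \ref{bundles}, a), the spaces
$H^0(\EEE_t(1))$ form a vector bundle of rank 6 on $T$. Let $\pi:P\to T$
be its bundle of lines; $P$ is smooth of dimension 10. The zero scheme of
the tautological section on $X\times P$ is flat over $P$, since its two
local equations form a regular sequence on every fiber. It defines a
morphism $z:P\to\Hilb$ with image $\HHH$, and
$\phi\circ z=\lambda\circ\pi$.

If $\lambda$ is injective on a classical open set $U\subset T$, then $z$
is injective on $\pi^{-1}(U)$ by Lemma \ref{bundles}, c). So $z$ is
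\'etale, by Lemma \ref{transfer} and \ref{maps}, a). Hence $\HHH$ is open
and smooth. The map $\phi$ is a morphism by \ref{maps}, b), and it is
smooth because $\lambda\circ\pi$ is. Finally, $z$ restricts to an
injective immersion of $\pi^{-1}(t)\simeq\PP^5$ onto the smooth fiber
$\phi^{-1}(\lambda(t))$, which is therefore isomorphic to $\PP^5$. Its
general point lies in $\HHH^*$ by Lemma \ref{bundles}, b).
\end{proof}

\begin{remark}
These are the objects $\HHH$, $M$, $\phi$ of \cite[Section 5]{MT}. There
Serre's construction is first applied to the set $\HHH_0$ of locally
complete intersection curves $Z$ in $\Hilb$ with $\omega_Z\simeq\OOO_Z$,
$h^1(\III_Z(k))=0$ for $k=0,1,2$, and $h^2(\III_Z(2))=0$. One then takes
the preimage of $M$ in the component of $\HHH_0$ containing $\HHH^*$.
Every curve of this preimage is a zero scheme as above. Conversely, our
zero schemes lie in $\HHH_0$ by (\ref{koszul}), (\ref{ideal}) and Lemma
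\ref{bundles}, a), and in that component by the density of $\HHH^*$.
\end{remark}

\begin{theorem}\label{main}
Let $X$ be a nonsingular cubic threefold, and $\phi:\HHH\to M$ as above.
Then the following hold:

(i) For any base point $[C_0]\in\HHH$, the Abel--Jacobi map
$\Phi:\HHH\to J_1(X)$, $[C]\mapsto[C-C_0]$, is a morphism.

(ii) $\Phi$ is smooth, and each of its scheme-theoretic fibers is a
finite disjoint union of copies of $\PP^5$.

(iii) $\Phi=\Psi\circ\phi$ for a quasi-finite \'etale morphism
$\Psi:M\to J_1(X)$.

(iv) If $X$ is general, then $\HHH$ and $M$ are nonempty and irreducible,
of dimensions $10$ and $5$.
\end{theorem}

\begin{proof}
(i) This follows from \ref{AJ} and Proposition \ref{fibration}.

(iii) Every morphism from $\PP^5$ to an abelian variety is constant. So
$\Phi=\Psi\circ\phi$ for a map $\Psi$, which is a morphism by
\ref{maps}, b). Given $[\EEE]\in M$, choose $[C]\in\HHH^*$ above it, and
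consider the natural commutative diagram with exact rows
\begin{equation}\label{diagram}
\begin{array}{ccccccccc}
0&\to&T_X(-2)&\to&T_{\PP^4}|_X(-2)&\to&\OOO_X(1)&\to&0\\
&&\downarrow&&\downarrow&&\downarrow&&\\
0&\to&\NNN_{C/X}(-2)&\to&\NNN_{C/\PP^4}(-2)&\to&\OOO_C(1)&\to&0.
\end{array}
\end{equation}
The connecting homomorphisms give a commutative square
$$
\begin{CD}
H^0(\OOO_X(1)) @>>> H^1(T_X(-2))\\
@VVV @VV{\rho}V\\
H^0(\OOO_C(1)) @>>> H^1(\NNN_{C/X}(-2)).
\end{CD}
$$
The left arrow is injective because $C$ spans $\PP^4$, and the bottom one
is injective by Lemma \ref{cones}, b). So $\rho$ has rank at least
$h^0(\OOO_X(1))=5=\dim J_1(X)$. By (\ref{codiff}), $d\Phi$ is surjective
at $[C]$, and therefore $d\Psi$ is surjective at $[\EEE]$. Since $M$ and
$J_1(X)$ are both smooth of dimension 5, $\Psi$ is \'etale. Being of
finite type, it is quasi-finite.

(ii) $\Phi$ is the composition of the smooth morphisms $\phi$ and $\Psi$.
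Each of its fibers is the preimage under $\phi$ of a finite reduced
subscheme of $M$, and Proposition \ref{fibration} applies.

(iv) This follows from Proposition \ref{irreducible} and Lemma
\ref{transfer}, since $\HHH^*$ is dense in $\HHH$ and $\phi$ is
surjective.
\end{proof}

\end{document}
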